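# Undecidability of Rate–Distortion and Ornstein Distance for Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite Markov chain and a bound $D$ on the fraction of wrong letters, the rate–distortion problem asks for the least rate $R(D)$ at which the chain can be compressed. Gray showed in 1970–71 that, for chains with positive transition probabilities, $R(D)$ equals the Shannon lower bound when $D$ is small. An exact solution for general $D$ has remained open. We show that there is no general solution, in two senses. First, it is undecidable whether $R(D)$ equals the Shannon lower bound, even when the alphabet and $D$ are fixed. Second, on every alphabet with at least 217 letters, $R(D)$ has no closed form and no single-letter formula: it is not definable in any o-minimal expansion of the real exponential field. We prove corresponding results for Ornstein's $\bar d$-distance between two Markov chains.

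## 1. Introduction

We consider finite Markov chains as information sources: in every step the chain emits its current state. Suppose that a long output is to be stored, and that a fraction $D$ of its letters may be reproduced wrongly. The least number of bits per letter that suffices is the *rate–distortion function* $R(D)$ [Sha59, Ber71]. For a chain with $n$ states and entropy rate $H$, it is at least the *Shannon lower bound* $H-\varphi(D)$, where
$$\varphi(D)=-D\log D-(1-D)\log(1-D)+D\log(n-1).$$
Take, for example, the chain on $\{0,1\}$ that changes its state with probability $\frac38$. The bound is exact for $D\le\frac1{10}$. For $\frac1{10}<D<\frac12$ it is not exact, and no formula for $R(D)$ is known.

The study of $R(D)$ for Markov chains goes back to Gray [Gra70, Gra71]. He proved that a chain with positive transition probabilities attains the Shannon lower bound up to a *critical distortion* $D_c>0$, and he computed $D_c$ for two-state chains. Beyond $D_c$ there are upper and lower bounds [Ber77, JW07], and $R(D)$ can be approximated to any precision [WZ71]. The exact determination of $R(D)$ has remained open.

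A second quantity with a similar history is Ornstein's *$\bar d$-distance* [Orn73, Shi96], the least frequency of disagreement in a stationary coupling of two processes. Ellis showed that for two Markov chains the optimum need not be attained by a Markov coupling, and he determined it for certain two-state chains [Ell76, Ell78]. The optimum over a restricted class of Markov couplings can be computed by policy iteration [OMN22]. No general method for finding the exact distance was known.

In this paper we answer both problems in the negative. We show that it is undecidable whether $R(D)$ equals the Shannon lower bound, and hence whether $D\le D_c$ (Theorem 4.1). It is also undecidable whether the $\bar d$-distance is at most a given rational number (Theorem 3.1). Both results hold over a fixed alphabet. Moreover, neither quantity is given by any formula built from arithmetic, logarithms and finite-dimensional optimisation (Theorem 5.1). Our constructions need more than two states, and we do not settle the binary case.

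Our starting point is an idea of Fijalkow, Kiefer and Shirmohammadi [FKS20], who proved that trace refinement between labelled Markov decision processes is undecidable. In their reduction a strategy has to reproduce the trace distribution of a given Markov chain. This *equality* dictates the weights with which the strategy randomises. The dictated weights are probabilities exactly when a probabilistic automaton satisfies an *inequality* on all words. In Section 3 a coupling takes the role of the strategy, and we use their reduction with one further encoding step. In Section 4 the role is taken by the input of a noisy channel, and a new construction is needed.

The closest earlier results concern models into which a probabilistic automaton can be placed directly. The threshold problem for the total variation distance of *hidden* Markov models is undecidable [Kie18]. The capacity of finite-state channels, whose state is driven by the input, is uncomputable [EP18, BSP20], and such results have been used to exclude finite-letter formulas [Aga18, BSP20]. The sources considered here have neither hidden states nor inputs. We are not aware of earlier undecidability results for either of our two problems.

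## 2. Preliminaries

We write $[k]=\{1,\dots,k\}$. Distributions are row vectors, $\mathbf 1$ is the all-ones column vector, and $J$ is the all-ones matrix. Logarithms are to base 2.

### 2.1 Markov Chains

A *Markov chain* over an alphabet $\mathsf A$ of $n$ letters is given by a stochastic matrix $P$ with a unique stationary distribution $\pi$. We identify it with the stationary process $(X_t)_{t\in\mathbb Z}$ that it defines, and write $X^N=X_1\cdots X_N$. Its entropy rate is
$$H(P)=\lim_N \tfrac1N H(X^N)=-\sum_{x,y}\pi_xP[x,y]\log P[x,y].$$

For $0<D<1-\frac1n$, the *rate–distortion function* is
$$R_P(D)=\lim_N\tfrac1N\min I(X^N;Y^N).$$
The minimum ranges over random words $Y^N\in\mathsf A^N$, jointly distributed with $X^N$, such that $\sum_{t}\Pr(X_t\ne Y_t)\le ND$.

A *joining* of two Markov chains $X,Y$ over $\mathsf A$ is a stationary process on $\mathsf A\times\mathsf A$ with marginals $X$ and $Y$. The distance $\bar d(X,Y)$ is the minimum of $\Pr(X_0\neq Y_0)$ over all joinings. The minimum exists by compactness.

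### 2.2 Weighted Automata

A *weighted automaton* of dimension $k$ over a finite alphabet $\Sigma$ is a triple $\mathcal W=(z,(M_\sigma)_{\sigma\in\Sigma},f)$. It consists of a real row vector $z$, real $k\times k$ matrices $M_\sigma$, and a real column vector $f$. For $w=\sigma_1\cdots\sigma_r$ let $z_w=zM_{\sigma_1}\cdots M_{\sigma_r}$. We call $\mathcal W$ *nonnegative* if $z_wf\ge0$ for all $w\in\Sigma^*$. We call it *normalised* if

- $z$, $f$, and all rows and columns of all $M_\sigma$ sum to zero, and
- $z$, $f$, and all rows of all $M_\sigma$ have $\ell_1$-norm at most $\frac12$.

In a normalised automaton every $z_w$ sums to zero, and $\|vM_\sigma\|_1\le\|v\|_1$ for all row vectors $v$. The normalisation in the next lemma is due to Turakainen [Tur69].

**Lemma 2.1.**

1. *An automaton of dimension $d$ can be turned into a normalised automaton of dimension $d+2$, preserving the sign of $z_wf$ for all $w$.*
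2. *There are $k$ and $\Sigma$ such that nonnegativity is undecidable for normalised rational automata of dimension $k$ over $\Sigma$.*

*Proof.* (1) Let $U=(I\ \ {-\mathbf 1}\ \ \mathbf 0)$ and $V=(I\ \ \mathbf 0\ \ {-\mathbf 1})^T$. Then $UV=I$, $U\mathbf 1=0$ and $\mathbf 1^TV=0$. Replace $z,M_\sigma,f$ by $zU$, $VM_\sigma U$, $Vf$, and scale these by small positive rationals.

(2) Blondel and Canterini [BC03] showed that the following is undecidable for a fixed number of states and letters: given a rational probabilistic automaton and a rational $\tau$, is some word accepted with probability greater than $\tau$? Replace the acceptance vector $f$ by $\tau\mathbf 1-f$ and apply (1). ∎

## 3. Undecidability of the $\bar d$-Distance

In this section we show:

**Theorem 3.1.** *There is an alphabet over which the following problem is undecidable: given two rational Markov chains $X,Y$ and a rational $r$, is $\bar d(X,Y)\le r$? This holds even if each chain is irreducible and aperiodic on its support.*

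The theorem follows from Lemma 2.1 and the next proposition.

**Proposition 3.2.** *From a normalised automaton $\mathcal W$ one can construct such chains $X,Y$ over $4+|\Sigma|k^2$ letters, and a number $r\le\bar d(X,Y)$, so that $\bar d(X,Y)=r$ if and only if $\mathcal W$ is nonnegative. The transition probabilities and $r$ are rational functions of the entries of $\mathcal W$.*

*Proof.* Consider the probabilistic automaton with states $[k]$, initial distribution $(\mathbf 1^T+z)/k$ and transition matrices $(J+M_\sigma)/k$, which accepts in state $q$ with probability $(1+f[q])/2$. Its distribution after reading $w$ is $\mathbf 1^T/k+k^{-|w|-1}z_w$. So it accepts $w$ with probability
$$\operatorname{acc}(w)=\tfrac12+\tfrac12k^{-|w|-1}z_wf .$$

The alphabet consists of $\circ,+,-,?$ and the triples $\langle\sigma,q,j\rangle\in\Sigma\times[k]\times[k]$. The letter $?$ and the triples with $q\ne j$ are called *private*.

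Both chains run in independent rounds. A round starts with $\circ$, and with probability $\frac12$ it consists of this letter only. Otherwise the chain repeatedly draws an element of $\Sigma\cup\{\mathit{end}\}$ uniformly. On drawing $\sigma$ it emits a block of $k$ letters. On drawing $\mathit{end}$ it emits one final letter and the round is over. We say that the round *reads* the word of drawn elements of $\Sigma$.

- In $X$, the block for $\sigma$ is $\langle\sigma,1,1\rangle\langle\sigma,2,2\rangle\cdots\langle\sigma,k,k\rangle$. The final letter is $+$ or $-$, each with probability $\frac12$.
- In $Y$, each round runs the probabilistic automaton afresh. If its state is $q$, the block for $\sigma$ is $\langle\sigma,q,1\rangle\cdots\langle\sigma,q,k\rangle$, and then the automaton reads $\sigma$. The final letter is $?$ if the automaton accepts and $-$ otherwise.

In both processes the current letter determines the law of the future, so they are Markov chains. Each is irreducible and aperiodic on its support. Letters outside the support are given a transition to $\circ$. Observe that a block of $Y$ has exactly one letter that is not private. The *position* of that letter records the state of the automaton.

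Let $r$ be the probability that $Y_0$ is private. Since $X$ has no private letters, $\bar d(X,Y)\ge r$.

Let $\mathcal W$ be nonnegative, so that $\operatorname{acc}(w)\ge\frac12$ for all $w$. Transform the rounds of $Y$ independently, as follows. Replace each $\langle\sigma,q,j\rangle$ by $\langle\sigma,j,j\rangle$. In a round that reads $w$, replace $?$ by $+$ with probability $1/(2\operatorname{acc}(w))$, and by $-$ otherwise. (This is the strategy used in [FKS20].) The transformed rounds have the law of the rounds of $X$. We obtain a joining in which only private letters cause disagreement, so $\bar d(X,Y)=r$.

For the converse, let $\bar d(X,Y)=r$ and take an optimal joining. Almost surely, $X_t=Y_t$ whenever $Y_t$ is not private. Fix $w$, and suppose that a round of $Y$ starts at time $0$, reads $w$ and ends with $-$. Then $X$ agrees with $Y$ on the first letter, on the final letter, and on one letter of each block. One letter determines a whole block of $X$. Hence a round of $X$ also starts at time $0$, reads $w$ and ends with $-$.

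The round lengths of the two chains have the same law, so $\circ$ has the same stationary probability in both. Comparing the probabilities of the two events therefore gives $1-\operatorname{acc}(w)\le\frac12$. Thus $\mathcal W$ is nonnegative. ∎

## 4. Undecidability of the Rate–Distortion Function

In this section we show:

**Theorem 4.1.** *There is $n_0$ such that for every $n\ge n_0$ and every rational $D\in(0,1-\frac1n)$ the following problem is undecidable: given a stochastic $n\times n$ matrix $P$ with positive rational entries, is $R_P(D)=H(P)-\varphi(D)$?*

The right-hand side is a lower bound on $R_P(D)$, and it can be written effectively as $\frac1b\log q$ with $b\in\mathbb N$ and $q\in\mathbb Q$. So it is undecidable, a fortiori, whether $R_P(D)$ is at most a given number of this form.

In Subsection 4.1 we recall that the bound is attained exactly when a certain signed measure is nonnegative. In Subsection 4.2 we simulate a weighted automaton by a recurrence of a restricted shape. In Subsection 4.3 we realise this recurrence as the signed measure of a Markov chain.

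### 4.1 A Link between Rate–Distortion and Nonnegativity

Let $\gamma=D/(n-1)$, so that $0<\gamma<\frac1n$. Let $E_y$ be the diagonal matrix whose only nonzero entry is a $1$ at position $(y,y)$. Define
$$Q(y_1\cdots y_N)=\mathbb E\prod_{t=1}^N\big(1_{X_t=y_t}-\gamma\big)=\pi(E_{y_1}-\gamma I)P\cdots(E_{y_N}-\gamma I)P\,\mathbf 1. \tag{1}$$
The following criterion is classical, see [Gra71, Ber71]. We include a proof.

**Lemma 4.2.** *We have $R_P(D)\ge H(P)-\varphi(D)$, with equality if and only if $Q(u)\ge0$ for all $u\in\mathsf A^*$.*

*Proof.* Identify $\mathsf A$ with $\mathbb Z_n$ and let $Z_t=X_t-Y_t$. Then $I(X^N;Y^N)=H(X^N)-H(Z^N\mid Y^N)$. Let $G_N$ be the maximum of $H(Z^N\mid Y^N)$ under the distortion constraint, so that $R_P(D)=H(P)-\lim_N G_N/N$. We have
$$H(Z^N\mid Y^N)\le\sum_tH(Z_t)\le\sum_t\varphi(\Pr(Z_t\ne0))\le N\varphi(D).$$
The function $\varphi$ is strictly concave, and strictly increasing on $[0,1-\frac1n]$. So equality holds throughout exactly when the $Z_t$ are independent of each other and of $Y^N$, and take each nonzero value with probability $\gamma$.

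This says that $X^N$ is the output, on input $Y^N$, of the memoryless channel with matrix $(1-n\gamma)I+\gamma J$. That matrix has inverse $(I-\gamma J)/(1-n\gamma)$. The law of $Y^N$ is therefore forced to be $Q/(1-n\gamma)^N$, and these numbers sum to $1$. Hence $G_N=N\varphi(D)$ if and only if $Q\ge0$ on $\mathsf A^N$.

If $Q\ge0$ everywhere, the lower bound is attained. Otherwise $G_N<N\varphi(D)$ for some $N$. Split a word of length $jN$ into $j$ pieces of length $N$. The average of the joint laws of the pieces is admissible for $G_N$, and conditional entropy is subadditive and concave. Thus $G_{jN}\le jG_N$, and $R_P(D)\ge H(P)-G_N/N>H(P)-\varphi(D)$. ∎

The matrices in (1) differ from the single matrix $-\gamma P$ only by rank one. This is why an automaton cannot be written into (1) directly.

### 4.2 Simulating an Automaton by a Recurrence

Fix a normalised automaton $\mathcal W$ of dimension $k$. Put
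$$\lambda=4^{-4k-1},\qquad \eta=4^{-5k-2},\qquad \Gamma=4k\cdot4^k,$$
and let $0<\kappa\le\frac124^{-2k}$.

We construct instructions that generate a scalar sequence $m_0,m_1,\dots$ with differences $\Delta_t=m_t-m_{t-1}$. When the instructions arrive in the intended order, a block of $k$ consecutive differences encodes a small multiple of $z_w$. An instruction that arrives out of order produces a large positive difference. Differences enter later ones only with positive coefficients, so such an instruction does no harm.

**Instructions.** Let $\Sigma_0=\Sigma\cup\{\triangleright\}$. The *tags* are $\top$ and the pairs in $\Sigma_0\times[k]$. Write $\beta_\sigma^j=(\sigma,1)\cdots(\sigma,j)$ and $\beta_\sigma=\beta_\sigma^k$.

An instruction has a tag, a *context* (a word of tags), a weight for each position of the context, and a number $e$. The set $\mathcal I$ of instructions is as follows, where $j\in[k]$, $\rho\in\Sigma_0$ and $\sigma\in\Sigma$.

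| instruction | tag | context | weights | $e$ |
|---|---|---|---|---|
| $\mathsf{start}_j$ | $(\triangleright,j)$ | $\beta_\triangleright^{j-1}$ | all $1$ | $\eta4^{-j}\big(z[j]-\sum_{i<j}z[i]\big)$ |
| $\mathsf{step}_{\rho,\sigma,j}$ | $(\sigma,j)$ | $\beta_\rho\beta_\sigma^{j-1}$ | $2+M_\sigma[i,j]-\sum_{i'<j}M_\sigma[i,i']$ at position $i$ of $\beta_\rho$, and $1$ on $\beta_\sigma^{j-1}$ | $0$ |
| $\mathsf{test}_\rho$ | $\top$ | $\beta_\rho$ | $2+f[i]$ at position $i$ | $0$ |
| $\mathsf{repeat}$ | $\top$ | $\top$ | $4$ | $0$ |

Consider one instruction, whose context has length $\ell\le2k-1$. Number the positions of the context from the right by *lags* $l=1,\dots,\ell$. Let $\alpha_l$ be $4^{-l}$ times the weight at lag $l$, and put $\alpha_{\ell+1}=e$. All weights except that of $\mathsf{repeat}$ lie in $[1,3]$, and $|e|\le\eta4^{-\ell-1}$. It follows that
$$\alpha_1,\dots,\alpha_\ell>0,\qquad \sum_{l\le\ell}\alpha_l\le1,\qquad 4^{-2k}\le\alpha_l-\alpha_{l+1}\le1\quad(l\le\ell).$$
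Define $c_{\ell+1}=0$ and
$$c_l=\alpha_l-\alpha_{l+1}-\kappa c_{l+1}\quad(l=\ell,\dots,1),\qquad a=1+\alpha_1+\kappa c_1 .$$
Then $\frac124^{-2k}\le c_l\le1$ for $l\le\ell$, and $\frac12\le a\le3$.

For any sequence $(m_s)$, put $g_s=m_{s-1}+\kappa m_s$. Comparing coefficients gives
$$a\,m_{t-1}-\sum_{l=1}^\ell c_l\,g_{t-l}=m_{t-1}+\sum_{l=1}^\ell\alpha_l\Delta_{t-l}+e\,m_{t-\ell-1}. \tag{2}$$

**Configurations.** A *configuration* is a pair $(m,h)$, where $m\in\mathbb R$ and $h$ is a row vector indexed by pairs (tag, lag) with lag in $[2k-1]$. Let $p$ be the number of these pairs. Let $F$ be the $p\times p$ matrix that moves the entry at $(\tau,l)$ to $(\tau,l+1)$ and discards the entries with lag $2k-1$.

For an instruction $y$ we write $a_y$ for its number $a$, and define two vectors:

- $\mathrm{wr}_y$ is the unit row vector at $(\text{tag of }y,1)$;
- $\mathrm{rd}_y$ is the column vector that has, for each $l\le\ell$, the entry $-c_l$ at $(\tau,l)$, where $\tau$ is the tag at lag $l$ in the context. Its other entries are zero.

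The instruction maps $(m,h)$ to $(m',h')$, where
$$m'=a_ym+h\,\mathrm{rd}_y,\qquad h'=(m+\kappa m')\,\mathrm{wr}_y+hF. \tag{3}$$

Let a word $y_1y_2\cdots$ of instructions lead from $(m_0,h_0)$ through $(m_1,h_1),(m_2,h_2),\dots$. Put $m_s=m_0$ for $s<0$. By (3), $h_{t-1}$ is $h_0F^{t-1}$ plus, for each $l\le\min(t-1,2k-1)$, the value $g_{t-l}$ at $(\text{tag of }y_{t-l},\,l)$.

Let $U_t$ be the set of lags $l$ of the context of $y_t$ such that either $l\ge t$, or the tag of $y_{t-l}$ differs from the tag at lag $l$ of that context. With the coefficients of $y_t$, we have
$$m_t=a\,m_{t-1}-\sum_{l\le\ell,\ l\notin U_t}c_l\,g_{t-l}+\xi_t,\qquad\text{where }\xi_t=h_0F^{t-1}\mathrm{rd}_{y_t}. \tag{4}$$
Here $|\xi_t|\le\|h_0\|_1$, and $\xi_t=0$ if $t>\ell$. Combining (2) and (4),
$$\Delta_t=\sum_{l=1}^\ell\alpha_l\Delta_{t-l}+e\,m_{t-\ell-1}+\sum_{l\in U_t}c_l\,g_{t-l}+\xi_t. \tag{5}$$
We say that step $t$ *fits* if $U_t=\emptyset$. In that case $t>\ell$, and the last two terms of (5) vanish.

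**Intended values.** For each $s\ge0$ such that $y_{s+1}$ has a tag $(\sigma,1)$, define a row vector
$$v_s=\begin{cases}\eta\,m_s\,z&\text{if }\sigma=\triangleright,\\ 4^{-k}v_{s-k}M_\sigma&\text{if }\sigma\in\Sigma,\ s\ge k,\text{ and the tags of }y_{s-k+1}\cdots y_s\text{ spell some }\beta_\rho,\\ 0&\text{otherwise.}\end{cases}$$
Each $v_s$ is a multiple of some $z_w$, so it sums to zero. Call $t$ *aligned* if the tags of $y_{t-j+1}\cdots y_t$ spell $\beta_\sigma^j$ for some $\sigma\in\Sigma_0$ and $j\in[k]$. For aligned $t$ consider the inequality
$$\Delta_t\ge4^{-j}v_{t-j}[j]. \tag{6}$$

**Lemma 4.3.** *Suppose that step $t$ fits and that (6) holds at all earlier aligned positions.*

1. *If $y_t$ is a $\mathsf{start}$ or $\mathsf{step}$ instruction, then $t$ is aligned and (6) holds at $t$.*
2. *If $y_t$ is a $\mathsf{test}$ instruction, then $\Delta_t\ge4^{-k-1}v_{t-k-1}f$.*
3. *If $y_t=\mathsf{repeat}$, then $\Delta_t=\Delta_{t-1}$.*

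*If the earlier inequalities are equalities, then so are those in (1) and (2).*

*Proof.* We substitute the earlier instances of (6) into (5), using $\alpha_l>0$ for $l\le\ell$.

In case (1), $t$ is aligned because the step fits. Let $s=t-j$. The positions $s+i$ with $i<j$ have lag $j-i$ and weight $1$. Together they contribute at least $4^{-j}\sum_{i<j}v_s[i]$. For $\mathsf{start}_j$, the remaining term is
$$e\,m_s=4^{-j}\Big(v_s[j]-\sum_{i<j}v_s[i]\Big).$$
For $\mathsf{step}_{\rho,\sigma,j}$, position $s-k+i$ has lag $j+k-i$. So the preceding block contributes at least
$$4^{-j-k}\sum_{i=1}^kv_{s-k}[i]\Big(2+M_\sigma[i,j]-\sum_{i'<j}M_\sigma[i,i']\Big)=4^{-j}\Big(v_s[j]-\sum_{i<j}v_s[i]\Big).$$
The constant $2$ drops out because $v_{s-k}$ sums to zero. For both kinds of instruction the total is $4^{-j}v_s[j]$.

In case (2) the same computation gives the lower bound
$$4^{-k-1}\sum_iv_{t-k-1}[i]\,(2+f[i])=4^{-k-1}v_{t-k-1}f.$$
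In case (3) we have $\ell=1$, $\alpha_1=1$ and $e=0$. No estimates other than (6) were used, which proves the last claim. ∎

**Proposition 4.4.**

1. *If $\mathcal W$ is not nonnegative, then some word of instructions leads from $(1,0)$ to a configuration with $m<0$.*
2. *If $\mathcal W$ is nonnegative, $m_0>0$ and $\|h_0\|_1\le\eta m_0$, then every word of instructions leads from $(m_0,h_0)$ to a configuration with $m>0$ and $\|h\|_1\le\Gamma m$.*

*Proof.* (1) Let $z_wf<0$, where $w=\sigma_1\cdots\sigma_r$, and put $\sigma_0=\triangleright$. Issue $\mathsf{start}_1\cdots\mathsf{start}_k$. Then, for $i=1,\dots,r$, issue $\mathsf{step}_{\sigma_{i-1},\sigma_i,1}\cdots\mathsf{step}_{\sigma_{i-1},\sigma_i,k}$. Finally issue $\mathsf{test}_{\sigma_r}$.

All steps fit. By Lemma 4.3, with equalities throughout, the last difference is $\eta\,4^{-kr-k-1}z_wf<0$. Each further $\mathsf{repeat}$ adds this number to $m$ again, so $m$ eventually becomes negative.

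(2) By homogeneity assume $m_0=1$. We prove by induction on $t\ge1$:

- (i) $-\eta m_{t-1}\le\Delta_t\le3m_{t-1}$;
- (ii) if $t$ is aligned, then (6) holds;
- (iii) if $y_t$ has tag $\top$, then $\Delta_t\ge0$.

Note that (i) holds trivially for $t\le0$. Suppose that the claims hold before $t$. By (i), all $m_s$ with $s<t$ are positive and satisfy $\frac12\le m_s/m_{s-1}\le4$. In particular,
$$4^{-2k}m_{t-1}\le m_s\le4^km_{t-1}\qquad(t-2k\le s\le t-1). \tag{7}$$

This has two consequences. First, $\xi_t\ne0$ implies $t\le2k-1$, and then (7) applies to $m_0=1$. So $|\xi_t|\le\eta4^km_{t-1}$ in all cases. Second, for $s<t$ the vector $v_s$, if defined, is a nonnegative multiple of some $z_w$, and
$$\|v_s\|_1\le\eta m_s. \tag{8}$$
Indeed, (8) follows by induction on $s$, as $m_{s-k}\le2^km_s$.

By (4) we have $m_t\le3m_{t-1}+|\xi_t|\le4m_{t-1}$. This is the upper bound in (i). For the other claims we distinguish two cases.

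*Step $t$ does not fit.* Pick $l\in U_t$. By (7),
$$c_l\,g_{t-l}\ge\tfrac124^{-2k}m_{t-l-1}\ge2\lambda m_{t-1}.$$
The other terms of the sum over $U_t$ in (5) are positive. By (i) and (7), each of $\sum_l\alpha_l\Delta_{t-l}$, $e\,m_{t-\ell-1}$ and $\xi_t$ is at least $-\eta4^km_{t-1}$. Since $3\eta4^k\le\lambda$, we obtain $\Delta_t\ge\lambda m_{t-1}$. This gives (i) and (iii). If $t$ is aligned, then (7) and (8) give
$$\Delta_t\ge\lambda4^{-k}m_{t-j}\ge\eta m_{t-j}\ge4^{-j}v_{t-j}[j],$$
which is (ii).

*Step $t$ fits.* If $y_t$ has a tag $(\sigma,j)$, then Lemma 4.3 gives (ii). With (8) it follows that
$$\Delta_t\ge-4^{-j}\eta m_{t-j}\ge-4^{-j}2^{j-1}\eta m_{t-1}\ge-\eta m_{t-1}.$$
If $y_t$ is a $\mathsf{test}$ instruction, then $\Delta_t\ge4^{-k-1}v_{t-k-1}f\ge0$, because $\mathcal W$ is nonnegative. If $y_t=\mathsf{repeat}$, then $y_{t-1}$ has tag $\top$, so $\Delta_t=\Delta_{t-1}\ge0$. This completes the induction.

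By (i), $m_t>0$ for all $t$. The vector $h_t$ consists of $h_0F^t$ and at most $2k-1$ values $g_s$. By (7), each of these values is at most $2\cdot4^km_t$. The vector $h_0F^t$ vanishes for $t\ge2k-1$, and otherwise has norm at most $\eta4^km_t$. Hence $\|h_t\|_1\le\Gamma m_t$. ∎

### 4.3 Realising the Recurrence by a Markov Chain

We now make the instructions letters of a Markov chain. Further letters are needed to obtain a stochastic matrix and to produce the shift $F$. These letters will return the configuration almost to a multiple of $(1,0)$, which is why Proposition 4.4(2) allows $h_0\neq0$.

**Proposition 4.5.** *Fix $k$, $\Sigma$, an integer $n\ge|\mathcal I|+2p+1$, and $D\in(0,1-\frac1n)$. To each normalised automaton $\mathcal W$ of dimension $k$ over $\Sigma$ one can assign a positive stochastic $n\times n$ matrix $P$ such that*
$$R_P(D)=H(P)-\varphi(D)\quad\Longleftrightarrow\quad\mathcal W\text{ is nonnegative.}$$
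*The entries of $P$ are fixed rational functions of the entries of $\mathcal W$, with rational coefficients if $D$ is rational.*

*Proof.* Let $\varepsilon>0$ be a small rational and put $\kappa=\varepsilon^2$. The entries of $a_y$, $\mathrm{rd}_y$, $\mathrm{wr}_y$ and $F$ are bounded by $3$ in absolute value. Therefore the constants in the $O$-notation below, and the choice of $\varepsilon$, depend only on $k,\Sigma,n,D$.

The alphabet $\mathsf A$ consists of $\mathcal I$ and of *auxiliary* letters: a letter $*$, letters $(i,+)$ and $(i,-)$ for $i\in[p]$, and as many padding letters as needed. For each letter $y$ we define a number $\pi_y$, a row vector $B_y\in\mathbb R^p$ and a column vector $C_y\in\mathbb R^p$.

For $y\in\mathcal I$ let
$$\pi_y=\gamma(1+\kappa a_y),\qquad B_y=\kappa\,\mathrm{wr}_y,\qquad C_y=\gamma\kappa\,\mathrm{rd}_y .$$
All auxiliary letters get the same value $\pi_y=\pi_*$, chosen so that $\sum_y\pi_y=1$. For small $\varepsilon$ we have $\pi_y\le\frac1n$ on $\mathcal I$, and hence $\pi_*\ge\frac1n>\gamma$. Let
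$$B_*=-\frac1{\pi_*}\sum_{y\in\mathcal I}\pi_yB_y,\qquad C_*=-\sum_{y\in\mathcal I}C_y,\qquad G=-F-\frac1\kappa\sum_{y\in\mathcal I\cup\{*\}}C_yB_y .$$
The entries of $G$ are $O(1)$. Let $B_{(i,\pm)}$ be $\pm\varepsilon$ times the $i$-th row of $G$, and let $C_{(i,\pm)}$ be $\pm\frac\varepsilon2$ times the $i$-th unit vector. For padding letters let $B_y=0$ and $C_y=0$.

Let $B$ be the matrix with rows $B_y$ and $C$ the matrix with columns $C_y$. Their entries are $O(\varepsilon)$. The letters $(i,\pm)$ contribute $\kappa G$ to $CB=\sum_yC_yB_y$, and their contributions to $C\mathbf 1$ and $\pi B$ cancel in pairs. So
$$C\mathbf 1=0,\qquad\pi B=0,\qquad CB=-\kappa F. \tag{9}$$
Define
$$P=\mathbf 1\pi+BC.$$
By (9), $P\mathbf 1=\mathbf 1$ and $\pi P=\pi$. Since all $\pi_y\ge\gamma$, the matrix $P$ is positive for small $\varepsilon$.

We now evaluate (1). Represent a configuration $(m,h)$ by the row vector $m\pi+hC$, whose entries sum to $m$. In particular, $\pi$ represents $(1,0)$. Using (9), we obtain
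$$(m\pi+hC)(E_y-\gamma I)P=m'\pi+h'C,$$
where
$$m'=(\pi_y-\gamma)m+hC_y,\qquad h'=(\gamma m+m')B_y+\gamma\kappa\,hF. \tag{10}$$
Thus $Q(u)$ is the first component of the configuration reached from $(1,0)$ by applying (10) along $u$.

For $y\in\mathcal I$, the map (10) is exactly the map (3) multiplied by the positive constant $\gamma\kappa$. If $\mathcal W$ is not nonnegative, Proposition 4.4(1) therefore gives a word $u$ with $Q(u)<0$.

Let $\mathcal W$ be nonnegative. Suppose that $y$ is auxiliary, $m>0$ and $\|h\|_1\le\Gamma m$. Then (10) gives
$$m'\ge\big(\tfrac1n-\gamma-O(\varepsilon)\big)m,\qquad\|h'\|_1=O(\varepsilon)\,m .$$
For small $\varepsilon$ we conclude that $m'>0$ and $\|h'\|_1\le\eta m'$.

Now split any word over $\mathsf A$ at its auxiliary letters. By induction, each of the resulting runs of instructions starts in a configuration with $m>0$ and $\|h\|_1\le\eta m$. By Proposition 4.4(2) it keeps $m>0$ and $\|h\|_1\le\Gamma m$. Hence $Q(u)>0$ for all $u$.

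Lemma 4.2 completes the proof. ∎

*Proof of Theorem 4.1.* Take $k$ and $\Sigma$ from Lemma 2.1(2), and let $n_0=|\mathcal I|+2p+1$. For fixed $n\ge n_0$ and rational $D$, the map $\mathcal W\mapsto P$ of Proposition 4.5 is a computable reduction from nonnegativity. ∎

## 5. Non-Existence of Formulas

In this section we show that neither quantity has a finite formula. An expansion of the real field is *o-minimal* if every subset of $\mathbb R$ that is first-order definable in it, with parameters, is a finite union of points and intervals. Wilkie [Wil96] proved that $\mathbb R_{\exp}=(\mathbb R,+,\cdot,<,\exp)$ is o-minimal.

Every finite expression built from arithmetic, $\exp$, $\log$, case distinctions, and infima and suprema over finitely many real variables is definable in $\mathbb R_{\exp}$. This includes all *single-letter formulas*, by which we mean optimisations of entropies and mutual informations of finitely many source letters and finitely many auxiliary variables with bounded alphabets. The numbers of letters and variables, and the alphabet bounds, may depend on $n$ and $D$.

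**Theorem 5.1.** *The following functions are not definable in any o-minimal expansion of $\mathbb R_{\exp}$:*

1. *the function $P\mapsto R_P(D)$ on positive stochastic $n\times n$ matrices, for any $n\ge217$ and any $D\in(0,1-\frac1n)$;*
2. *the $\bar d$-distance, as a function of the transition matrices of two Markov chains over $n\ge29$ letters.*

*Proof.* For $\theta\in(0,1]$ consider the automaton over a single letter with
$$z=\big(\theta^2,\ -\tfrac32\theta,\ \tfrac12\big),\qquad M=\operatorname{diag}\big(1,\tfrac12,\tfrac14\big),\qquad f=\mathbf 1 .$$
Its value on the word of length $j$ is $(\theta-2^{-j})(\theta-2^{-j-1})$. So it is nonnegative exactly when $\theta$ lies in $S=\{2^{-j}\mid j\ge0\}$. By Lemma 2.1(1), with scaling factors independent of $\theta$, we obtain normalised automata $\mathcal W_\theta$ of dimension $k=5$ whose entries are polynomials in $\theta$.

(1) For these automata there are $5+10+2+1=18$ instructions and $11$ tags. Hence $p=11\cdot9=99$ and $|\mathcal I|+2p+1=217$. Proposition 4.5 yields matrices $P_\theta$, rational in $\theta$, with
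$$S=\{\theta\in(0,1]\mid R_{P_\theta}(D)=H(P_\theta)-\varphi(D)\}.$$
The function $H$ is definable in $\mathbb R_{\exp}$. If $P\mapsto R_P(D)$ were definable, then so would be $S$. But $S$ is infinite and contains no interval, contradicting o-minimality.

(2) Proposition 3.2 yields chains $X_\theta,Y_\theta$ over $4+25=29$ letters and a rational function $r(\theta)$ with $S=\{\theta\in(0,1]\mid\bar d(X_\theta,Y_\theta)=r(\theta)\}$. Further letters can be added outside the supports. We conclude as in (1). ∎

## 6. Conclusions

We have shown that the rate–distortion function of a Markov chain and the $\bar d$-distance between two Markov chains admit neither exact comparison by an algorithm nor a finite formula. The main ingredients were the principle of [FKS20] that matching a given law can encode nonnegativity of an automaton, and a monotone recurrence that tolerates arbitrary instruction sequences.

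The most interesting remaining case is that of small alphabets. Is the rate–distortion function of the binary symmetric Markov chain definable in $\mathbb R_{\exp}$ beyond the critical distortion?
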